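\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{\bf $q$-Virasoro constraints determine\\ the $S^3\times S^1$ matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The matrix models of four-dimensional gauge theories on $S^3\times S^1$ obey elliptic analogues of the Virasoro constraints. We ask whether these constraints determine the correlators. For any compact connected gauge group and any chiral matter we write down two families of constraints. We prove that, for all but countably many values of the squashing parameter, every solution of at most exponential growth is a multiple of the matrix integral. For classical groups with matter of at most two indices, shifts of a single eigenvalue are enough. On the round sphere we count the solutions of the known $q$-Virasoro constraints of the elliptic hermitian model for all $N$, and we find the missing constraint which makes the solution unique.
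\end{abstract}

\section{Introduction}

The correlators of the hermitian matrix model with potential $V$ are collected in the generating function
\begin{equation}
Z_N^{\rm herm}(\{t\})=\int\prod_{i=1}^N dx_i\,\prod_{i<j}(x_i-x_j)^2\,
e^{-\sum_iV(x_i)+\sum_{k\ge1}t_k\sum_ix_i^k}~,
\end{equation}
which satisfies the Virasoro constraints \cite{MM,DVV}. For this model the converse is also understood. If $V$ is a polynomial, every solution of the constraints is a combination of such integrals over different contours \cite{Eynard}. In the Gaussian case the solution is unique up to normalization.

The elliptic hermitian model is obtained by replacing the Vandermonde measure with
\begin{equation}\label{mu0}
\mu_0(z)=\prod_{i\ne j}\theta\Big(\frac{z_i}{z_j};q\Big)~,\qquad
\theta(x;q)=\prod_{k\ge0}(1-q^kx)(1-q^{k+1}/x)~.
\end{equation}
It describes a $U(N)$ vector multiplet on the round $S^3\times S^1$. Nedelin and Zabzine \cite{NZ} derived $q$-Virasoro constraints for it and suggested that such constraints hold for other gauge theories as well.

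The general $S^3\times S^1$ model depends on two nomes $0<|p|,|q|<1$, whose ratio is the squashing parameter. It is built from the elliptic gamma function
\begin{equation}
\Gamma(x)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx}~,\qquad
\Gamma(qx)=\theta(x;p)\Gamma(x)~,\quad \Gamma(px)=\theta(x;q)\Gamma(x)~.
\end{equation}
For a compact connected gauge group of rank $r$, the average of an observable $f$ is, up to a constant \cite{DO},
\begin{equation}\label{model}
\langle f\rangle=\oint\mu f~,\qquad
\mu(z)=\prod_a\Gamma(u_az^{\rho_a})~,\qquad
\oint=\int_{|z_i|=1}\prod_{i=1}^r\frac{dz_i}{2\pi {\rm i}z_i}~.
\end{equation}
The finite list $\rho_a\in\Z^r$ contains the non-zero weights of the chiral multiplets, with fugacities $|u_a|<1$. It also contains the roots, with $u_a=pq$, because $1/\Gamma(x)=\Gamma(pq/x)$. For pure $U(N)$ theory at $p=q$ we recover (\ref{mu0}). For unitary quivers, Lodin, Nieri and Zabzine \cite{LNZ} related these models to two commuting elliptic $W$-algebras, one for each nome.

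These results say that the integral solves the constraints. Our aim is to prove the converse. We show that for generic squashing the $p$- and $q$-constraints together have a one-dimensional space of solutions, whatever the gauge group and the matter. This contrasts with the hermitian and $(q,t)$ models, where uniqueness is lost once the potential has high degree or there are more than two flavours \cite{Eynard,CLZ}. We also settle the question for the model (\ref{mu0}).

The plan is the following. In section \ref{sec-round} we review the constraints of \cite{NZ} and count their solutions. In section \ref{sec-toy} a model with one eigenvalue shows why two families are needed. In section \ref{sec-general} we derive the constraints for a general theory and state the uniqueness theorems, which are proved in section \ref{sec-proof}. Section \ref{sec-end} discusses related work and the limits of the result.

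\section{$q$-Virasoro constraints for the elliptic hermitian model}\label{sec-round}

In this section we show that the known constraints do not fix the model (\ref{mu0}).

We first fix the language. A set of correlators is a linear functional $L$ on Laurent polynomials in $z_1,\dots,z_r$, and we write $c(m)=L(z^m)$ for $m\in\Z^r$. A functional given on gauge invariant observables is extended to all Laurent polynomials by averaging over the Weyl group. For $\lambda\in\Z^r$ we put $q^\lambda z=(q^{\lambda_1}z_1,\dots,q^{\lambda_r}z_r)$, and $e_1,\dots,e_r$ is the standard basis of $\Z^r$. For $U(N)$ the generating function is the formal series
\begin{equation}\label{Z}
Z(\{t\})=L\big(e^{\sum_{k\ne0}t_k\sum_iz_i^k}\big)~.
\end{equation}
Unlike \cite{NZ}, we include times with negative index. They are needed because $\mu_0$ is invariant under a common rescaling of the $z_i$, so all correlators of traces of positive powers vanish.

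From $\theta(qx;q)=-x^{-1}\theta(x;q)$ we find $\mu_0(q^{e_l}z)=g_l(z)\mu_0(z)$ with $g_l=q^{1-N}z_l^{-2N}\prod_jz_j^2$. Rescaling one contour then shows that the integral obeys
\begin{equation}\label{NZ}
L(f)=L\big(g_l\,f(q^{e_l}z)\big)~,\qquad l=1,\dots,N~.
\end{equation}
Take $f=z_l^n\exp(\sum_kt_k\sum_iz_i^k)$ and sum over $l$. This gives the $q$-Virasoro constraints of \cite{NZ}, now for all $n\in\Z$.\footnote{With the measure $dz/z$, the factor $q^{n+1}$ in the operators of \cite{NZ} should be read as $q^n$.} For symmetric $L$ nothing is lost in this step. Indeed, $f$ can be averaged over the permutations fixing $z_l$ without changing either side of (\ref{NZ}). It then becomes a sum of terms $z_l^n$ times products of traces.

\begin{proposition}\label{count}
The symmetric solutions of (\ref{NZ}) form a space of dimension
\begin{equation}\label{nu}
\nu_N=\frac1{2N^2}\sum_{de\,|\,N}d\,\varphi(d)\varphi(e)\binom{\frac{3N}{de}-1}{\frac N{de}}~,
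\end{equation}
where $\varphi$ is Euler's function and the sum is over pairs of positive integers $(d,e)$. Thus $\nu_N=1,2,4,12,41$ for $N=1,\dots,5$. Every solution is $L(f)=\oint\ell f$, where $\ell$ is holomorphic on $(\C^*)^N$ and $\ell/\mu_0$ is invariant under each shift $z_l\to qz_l$.
\end{proposition}

\begin{proof}
Put $\delta_l=(2,\dots,2)-2Ne_l$. On monomials (\ref{NZ}) reads $c(m)=q^{m_l+1-N}c(m+\delta_l)$. Fix $\log q$, let $s=\sum_im_i$ and write
\[
c(m)=q^{\frac1{4N}\sum_i(m_i-s/N)^2}\phi(m)~.
\]
The equations become $\phi(m)=q^{s/N}\phi(m+\delta_l)$. Since $\sum_l\delta_l=0$, they imply $\phi=q^s\phi$. So $\phi$ is supported on $s=0$, where it is an arbitrary symmetric function with periods $\delta_l$. In particular $c$ has Gaussian decay, and $\ell=\sum_mc(m)z^{-m}$ is holomorphic on $(\C^*)^N$. Equation (\ref{NZ}) then says $\ell(q^{e_l}z)=g_l\ell$, which gives the last claim.

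Reduction modulo $2N$ identifies $\{s=0\}/\langle\delta_l\rangle$ with the zero-sum vectors of $\Z_{2N}^N$ modulo $(2,\dots,2)$. Hence $\nu_N$ counts zero-sum multisets of $N$ elements of $\Z_{2N}$, up to translation by even residues. The translations form a cyclic group of order $N$. A multiset fixed by a translation of order $d$ is the preimage of a multiset of $n=N/d$ elements of $\Z_{2n}$. The zero-sum condition prescribes the sum $\sigma$ of the latter to be $-n^2(d-1)$, a multiple of $n$. The number of such multisets is
\[
\frac1{2n}\sum_{\omega^{2n}=1}\omega^{-\sigma}\,[x^n]\prod_{b=0}^{2n-1}\frac1{1-\omega^bx}
=\frac1{2n}\sum_{e|n}\varphi(e)\binom{3n/e-1}{n/e}~,
\]
because the product equals $(1-x^e)^{-2n/e}$ when $\omega$ has order $e$. Burnside's lemma gives (\ref{nu}).
\end{proof}

The constraints therefore miss information for every $N\ge2$. The operators with $q$ replaced by $q^j$, which close the algebra in \cite{NZ}, do not help, since their constraints are iterations of (\ref{NZ}).

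\section{Toy model for two families of constraints}\label{sec-toy}

To see what is missing, consider one eigenvalue and one chiral multiplet, $\mu=\Gamma(uz)$ with $|u|<1$. Assume that $p^jq^k=1$ only for $j=k=0$. The two difference equations for $\Gamma$ give
\begin{equation}\label{toy}
L(f)=L\big(\theta(uz;p)f(qz)\big)~,\qquad L(f)=L\big(\theta(uz;q)f(pz)\big)~.
\end{equation}

The first family alone has infinitely many solutions. Let $E(x)=x\partial_x\log\theta(x;q)$, which has simple poles on $q^\Z$ and obeys $E(qx)=E(x)-1$. For $j\ge2$ the function
\[
h_j(z)=E(p^{-j}uz)-E(p^{-1}uz)
\]
is invariant under $z\to qz$. Its poles with $0<|uz|<|p|^j$ are cancelled by zeros of $\Gamma(uz)$. The integral of $\Gamma(uz)h_j(z)f(z)$ over a small circle therefore solves the first equation in (\ref{toy}). These functionals are linearly independent, because the $h_j$ have different poles.

The following heuristic argument shows how the second family removes them. Suppose that $c(m)\approx z_0^m$ as $m\to-\infty$, and put $f=z^m$ in (\ref{toy}). The factors $q^m$ and $p^m$ are large, so both $\theta(uz_0;p)$ and $\theta(uz_0;q)$ must vanish. Their only common zero is $z_0=1/u$, and for this value the tail decays. So the correlators should be the Fourier coefficients of an analytic density. Its ratio with $\mu$ has both periods $p$ and $q$, and must be constant. In section \ref{sec-proof} we turn this into a proof for any rank.

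Some genericity is necessary. Take $|p|,|q|<|u|<1$ and
\begin{equation}\label{resonant}
\mu=\Gamma(uz)^2\,\Gamma\Big(\frac p{uz}\Big)\Gamma\Big(\frac q{uz}\Big)~.
\end{equation}
The $q$-constraint is now
\[
L\big(\theta(p/uz;p)\,\theta(q/uz;p)f(z)\big)=L\big(\theta(uz;p)^2f(qz)\big)~,
\]
and the $p$-constraint follows by $p\leftrightarrow q$. All four coefficients vanish at $z=1/u$. So $L(f)=f(1/u)$ is a second solution of both families.

\section{$q$-Virasoro constraints for a general gauge theory}\label{sec-general}

We now turn to the model (\ref{model}). For $\lambda\in\Z^r$ define
\begin{equation}
\Theta^q_\lambda(z)=\prod_{a:\,\rho_a\cdot\lambda>0}\ \prod_{k=0}^{\rho_a\cdot\lambda-1}\theta(q^ku_az^{\rho_a};p)~,\qquad
\mu_\lambda=\mu\,\Theta^q_\lambda=\prod_a\Gamma\big(q^{\max(0,\rho_a\cdot\lambda)}u_az^{\rho_a}\big)~.
\end{equation}
The second formula shows that
\begin{equation}\label{shift}
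\mu_{-\lambda}(q^\lambda z)=\mu_\lambda(z)~.
\end{equation}
On the tori $\log|z|=s\lambda\log|q|$ with $0\le s\le1$, all gamma functions in $\mu_{-\lambda}$ have arguments of modulus less than one. No pole is met there, so the contour can be moved from $s=0$ to $s=1$. Hence $L=\langle\,\cdot\,\rangle$ satisfies
\begin{equation}\label{constraints}
L(\nabla^q_\lambda f)=0~,\quad L(\nabla^p_\lambda f)=0~,\qquad
\nabla^q_\lambda f=\Theta^q_\lambda\,f(q^\lambda z)-\Theta^q_{-\lambda}\,f(z)~,
\end{equation}
where $\nabla^p_\lambda$ is obtained by $p\leftrightarrow q$. Here $f$ is any element of $\cO$, the algebra of holomorphic functions on $(\C^*)^r$. The constraints for $\lambda$ and $-\lambda$ are equivalent. No anomaly cancellation or balancing condition has been used.

Each constraint involves infinitely many correlators, so we must say which functionals are allowed. We call $L$ \emph{admissible} if
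\begin{equation}
|c(m)|\le Ce^{R|m|}\qquad\text{for some } C,R\ge0~.
\end{equation}
These are exactly the functionals which extend continuously to $\cO$. They include integrals over arbitrary compact contours and all finite sums of residues, such as the extra solutions of section \ref{sec-toy}. We assume neither positivity nor the existence of a density.

Let us write the constraints as differential operators in the times. Take $U(N)$, $N\ge2$, with fundamentals $u_s$, anti-fundamentals $\tilde u_s$ and adjoints $w_1,w_2,\dots$. Put $w_0=pq$, $\sigma_k=\sum_{b\ge0}w_b^k$, $\partial_k=\partial/\partial t_k$ and $\partial_0=N$. Define
\begin{align}
T^q_n=\oint\frac{dx}{2\pi{\rm i}x}\,x^n\Big[\,&q^n\,e^{\sum_{k\ne0}(q^k-1)t_kx^k}\prod_s\theta(u_sx;p)\;
e^{-\sum_{k\ne0}\frac{\sigma_kx^k}{k(1-p^k)}\partial_{-k}}\nonumber\\
&-\prod_s\theta(\tilde u_s/x;p)\;e^{-\sum_{k\ne0}\frac{\sigma_kx^{-k}}{k(1-p^k)}\partial_k}\Big]\sum_{k\in\Z}x^{-k}\partial_k~.\label{T}
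\end{align}
In each exponential of derivatives, the parts with $k>0$ and $k<0$ are expanded separately in powers of $x$. On the exponential in (\ref{Z}) they produce the convergent Laurent expansions of $\prod_{b,j}\theta(w_bx/z_j;p)$ and $\prod_{b,j}\theta(w_bz_j/x;p)$. The last sum sets $x=z_i$ and sums over $i$. Thus
\[
T^q_nZ=\prod_b\theta(w_b;p)\;L\Big(\sum_i\nabla^q_{e_i}\big(z_i^ne^{\sum_kt_k\sum_jz_j^k}\big)\Big)~.
\]
The prefactor is non-zero when $|w_b|<1$ and (\ref{G}) below holds. As in section \ref{sec-round}, for symmetric $L$ the equations $T_n^qZ=T^p_nZ=0$, $n\in\Z$, are then equivalent to (\ref{constraints}) with $\lambda=e_1,\dots,e_N$.

In general a finite set $S$ of shifts $\lambda$ will suffice. We choose it as follows.
\begin{itemize}
\item If every $\rho_a$ is a multiple of some $e_i$ or has the form $\pm e_i\pm e_j$, take $S=\{\pm e_i\}$. This covers products of the groups $U(N)$, $Sp(N)$, $SO(N)$ with matter of at most two indices. We call it the \emph{classical case}.
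\item Otherwise, cut $\R^r$ into closed cones by the hyperplanes $\rho_a\cdot\lambda=0$ and $\lambda_i=0$. The lattice points of each cone form a finitely generated semigroup. Let $S$ consist of the $\pm e_i$ and of generators of all these semigroups.
\end{itemize}
Our genericity condition is
\begin{equation}\label{G}
\text{no positive power of $p$ lies in the group generated by $pq$ and the $u_a$.}
\end{equation}
For fixed $pq$ and $u_a$ it excludes only countably many values of $p/q$. The fugacities themselves can be special. For instance, with rational R-charges and no flavour fugacities, (\ref{G}) holds whenever $p$ and $q$ are multiplicatively independent.

\begin{theorem}\label{main}
Assume (\ref{G}), and impose the constraints (\ref{constraints}) for $\lambda\in S$.

(a) If $|u_a|<1$ for all $a$, every admissible solution is a constant multiple of the integral (\ref{model}).

(b) Let the $u_a\in\C^*$ be arbitrary. Suppose that $\prod_au_a^{n_a}\notin\{1,(pq)^{-1},(pq)^{-2},\dots\}$ whenever the integers $n_a\ge0$ are not all zero and $\sum_an_a\rho_a=0$. Then the space of admissible solutions has dimension at most one.
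\end{theorem}

The hypothesis in (b) excludes pinching of the contour by poles. The example (\ref{resonant}) shows that (\ref{G}) cannot simply be dropped, and the functions $h_j$ show that one family is not enough.

In particular, for $U(N)$ with any number of adjoints and flavours, the operators $T^q_n$ and $T^p_n$ determine $Z(\{t\})$ up to normalization. With one adjoint $w$, the Ward identities are often written with the Ruijsenaars factors $\prod_{j\ne i}\theta(w(z_i/z_j)^{\pm1};p)/\theta((z_i/z_j)^{\pm1};p)$ in $\Theta^q_{\pm e_i}$, the sign being the same throughout. Replacing $f$ by $f\prod_{j\ne i}\theta(z_j/z_i;p)\theta(pqz_j/z_i;p)$ turns those identities into ours, so the theorem applies to them too.

Weyl invariance of $L$ is not assumed in the theorem. By the Hahn--Banach theorem, (a) is therefore equivalent to the following statement: $f\in\cO$ has $\langle f\rangle=0$ if and only if it is a locally uniform limit of finite sums of terms $\nabla^q_\lambda g$ and $\nabla^p_\lambda g$. In this sense every linear relation among correlators follows from the constraints.

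Finally we return to the model (\ref{mu0}). Here $p=q$, so (\ref{G}) fails and the two families coincide. The second family survives as a derivative. For pure $U(N)$ theory put $p=qe^\epsilon$ and define
\begin{equation}\label{prime}
\nabla'_i=\lim_{\epsilon\to0}\frac{\nabla^p_{e_i}-\nabla^q_{e_i}}{\epsilon}~.
\end{equation}

\begin{theorem}\label{round}
For every $N$, the symmetric solutions of (\ref{NZ}) which also satisfy $L(\nabla'_if)=0$ for all $i$ and $f$ are exactly the multiples of $\oint\mu_0f$.
\end{theorem}

No growth assumption is needed here, by Proposition \ref{count}.

\section{Proof of uniqueness}\label{sec-proof}

We first show that the constraints force the correlators to decay, and then identify the resulting density. Until section \ref{sub-round} we assume (\ref{G}), and $L$ is an admissible solution of (\ref{constraints}) for $\lambda\in S$.

Since $p^jq^k=p^{j-k}(pq)^k$, condition (\ref{G}) has the following consequence:
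\begin{equation}\label{G2}
\prod_au_a^{n_a}=p^jq^k\ \text{ with } n_a,j,k\in\Z\quad\Longrightarrow\quad j=k~.
\end{equation}
In particular $p^jq^k=1$ only for $j=k=0$. Given a point $z_0\in(\C^*)^r$, we call the index $a$ \emph{active} if
\begin{equation}\label{labels}
u_az_0^{\rho_a}=p^{j_a}q^{k_a}
\end{equation}
for some integers $j_a,k_a$. These \emph{labels} are unique.

\subsection{Composing the constraints}

A \emph{$q$-relation with shift $\lambda$} is an identity
\begin{equation}\label{relation}
L(Bf)=L\big(A\,f(q^\lambda z)\big)\qquad\text{for all } f\in\cO~,
\end{equation}
with $A,B\in\cO$. We define $p$-relations in the same way. Call $v\in\Z^r$ \emph{regular} if all $\rho_a\cdot v$ are non-zero and the $|v_i|$ are distinct and non-zero. Every non-empty open cone contains a regular vector.

\begin{lemma}\label{move}
Fix $z_0$, and let $v$ be regular with $\rho_a\cdot v>0$ for every active $a$ with $k_a\le0$. Then for all large $n$ there is a $q$-relation with shift $nv$ and $B(z_0)\ne0$. The same holds with $q,k_a$ replaced by $p,j_a$.
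\end{lemma}

\begin{proof}
Each $\lambda\in S$ gives a relation with $B=\Theta^q_{-\lambda}$. Relations can be composed. Given two of them, insert $B_2(q^{-\lambda_1}z)f$ in the first and then apply the second. The result has shift $\lambda_1+\lambda_2$ and
\[
B(z)=B_1(z)B_2(q^{-\lambda_1}z)~.
\]
So it is enough to go from $z_0$ to $q^{-nv}z_0$ by steps $z\to q^{-\lambda}z$, $\lambda\in S$, each with $\Theta^q_{-\lambda}(z)\ne0$.

A step preserves the set of active indices and the $j_a$, and sends $k_a$ to $k_a-\rho_a\cdot\lambda$. The zeros of $\theta(x;p)$ are $x\in p^\Z$. Hence $\Theta^q_{-\lambda}(z)=0$ exactly when some active index has $k_a\le0<k_a-\rho_a\cdot\lambda$. We thus need a path along which no label $k_a$ passes from a non-positive to a positive value.

In the non-classical case, write $nv$ as a sum of elements of $S$ from the cone containing $v$. If $\rho_a\cdot v>0$, the label $k_a$ never increases along this path. If $\rho_a\cdot v<0$, it starts positive by hypothesis and never decreases. So the path is allowed.

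In the classical case, order the coordinates so that $|v_1|>\dots>|v_r|$. Make $n|v_1|$ steps ${\rm sgn}(v_1)e_1$, then $n|v_2|$ steps ${\rm sgn}(v_2)e_2$, and so on. If $\rho_a$ involves one coordinate, its label moves monotonically as before. Let $\rho_a=\pm e_i\pm e_j$ with $i<j$. The sign of $\rho_a\cdot v$ is that of its $i$-th term. During stage $i$ the label therefore moves monotonically by $n|v_i|$, in the same direction as before. During stage $j$ it changes by at most $n|v_j|\le n|v_i|-n$. If $n$ exceeds the initial $|k_a|$, the label keeps its sign throughout stage $j$.
\end{proof}

The next lemma generalizes the observation of section \ref{sec-toy} about the common zero of two theta functions. It is where the two families work together.

\begin{lemma}\label{escape}
Let all $|u_a|<1$. Let $\xi\in\R^r$ be a unit vector, $R\ge0$ and $\log|z_0|=R\xi$. Then there is a $q$-relation or a $p$-relation whose shift obeys $\lambda\cdot\xi>0$ and for which $B(z_0)\ne0$.
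\end{lemma}

\begin{proof}
Suppose that $\sum n_a\rho_a=0$ is an integer relation among the active weights. Then (\ref{labels}) gives $\prod u_a^{n_a}=p^{\sum n_aj_a}q^{\sum n_ak_a}$, so $\sum n_a(j_a-k_a)=0$ by (\ref{G2}). The real relations are spanned by the integer ones. Hence there is $y\in\R^r$ with
\[
\rho_a\cdot y=j_a-k_a\qquad\text{for all active } a~.
\]
Put $P=-\log|p|$, $Q=-\log|q|$ and $U_a=-\log|u_a|$, all of which are positive. The modulus of (\ref{labels}) gives $R\,\rho_a\cdot\xi=U_a-j_aP-k_aQ$. Therefore
\begin{equation}
\rho_a\cdot(R\xi+Py)=U_a-(P+Q)k_a~,\qquad \rho_a\cdot(R\xi-Qy)=U_a-(P+Q)j_a~.
\end{equation}
For small $\eta>0$ set $v_q=(R+\eta)\xi+Py$ and $v_p=(R+\eta)\xi-Qy$. Then $\rho_a\cdot v_q>0$ whenever $k_a\le0$, and $\rho_a\cdot v_p>0$ whenever $j_a\le0$. Moreover
\[
Qv_q+Pv_p=(P+Q)(R+\eta)\,\xi~,
\]
so at least one of $v_q\cdot\xi$ and $v_p\cdot\xi$ is positive. For that vector the inequalities define a non-empty open cone. Apply Lemma \ref{move} to a regular vector in this cone.
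\end{proof}

\subsection{Decay of the correlators}

\begin{lemma}\label{decay}
If all $|u_a|<1$, then $|c(m)|\le Ce^{-\delta|m|}$ for some $C,\delta>0$.
\end{lemma}

\begin{proof}
Let $R=\limsup_{|m|\to\infty}|m|^{-1}\log|c(m)|$. Admissibility gives $R<\infty$. We assume $R\ge0$ and derive a contradiction.

\emph{Choice of peaks.} Put $\psi(m)=\log|c(m)|-R|m|$, so that $\limsup\psi(m)/|m|=0$. Fix $\epsilon>0$. There are arbitrarily large $m'$ with $\psi(m')\ge-\epsilon|m'|/2$. The function $\psi(m)-\epsilon|m-m'|$ tends to $-\infty$, so it has a maximum at some $m_*$, and $c(m_*)\ne0$. Comparing $m_*$ with $m_*+k$ and with $m'$, the triangle inequality gives
\[
\psi(m_*+k)\le\psi(m_*)+\epsilon|k|~,\qquad \psi(m_*)+\epsilon|m_*|\ge\epsilon|m'|/2~.
\]
By the second inequality $|m_*|\to\infty$ as $|m'|\to\infty$. Taking $\epsilon=1/n$, we obtain points $m_n$ with $|m_n|\ge n$ and
\begin{equation}\label{peak}
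\Big|\frac{c(m_n+k)}{c(m_n)}\Big|\le e^{R(|m_n+k|-|m_n|)+|k|/n}\le e^{(R+1)|k|}\qquad\text{for all } k\in\Z^r~.
\end{equation}

\emph{The limit functional.} Pass to a subsequence along which $m_n/|m_n|\to\xi$ and each ratio in (\ref{peak}) has a limit $b(k)$. Since $|m_n+k|-|m_n|\to\xi\cdot k$, we have
\begin{equation}\label{b}
b(0)=1~,\qquad |b(k)|\le e^{R\xi\cdot k}~.
\end{equation}
Define $L_n(f)=L(z^{m_n}f)/c(m_n)$ and $L_\infty(\sum f_kz^k)=\sum f_kb(k)$. By (\ref{peak}) and dominated convergence, $L_n(f)\to L_\infty(f)$ for every $f\in\cO$. By (\ref{b}), $L_\infty$ extends continuously to all functions with absolutely convergent Fourier series on the torus $\mathbb T_\xi=\{\log|z|=R\xi\}$.

Take a $q$-relation with $\lambda\cdot\xi>0$ and insert $z^{m_n+k}$ in it. This gives
\[
L_n(Bz^k)=q^{\lambda\cdot(m_n+k)}L_n(Az^k)\longrightarrow0~,
\]
because $\lambda\cdot m_n\to+\infty$. Thus $L_\infty(Bz^k)=0$ for all $k$, and so $L_\infty(Bg)=0$ for every smooth $g$ on $\mathbb T_\xi$. The same holds for $p$-relations.

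\emph{The contradiction.} By Lemma \ref{escape} and compactness, finitely many such functions $B_1,\dots,B_s$ have no common zero on $\mathbb T_\xi$. The functions $g_i=\overline{B_i}/\sum_j|B_j|^2$ are smooth there, and $\sum_iB_ig_i=1$. Hence $b(0)=L_\infty(1)=0$, contrary to (\ref{b}).
\end{proof}

\subsection{Identification of the density}

We can now prove Theorem \ref{main}(a). By Lemma \ref{decay}, $\ell(z)=\sum_mc(m)z^{-m}$ is holomorphic near the unit torus, and $L(f)=\oint\ell f$. Fix $i$ and put $F_\pm=\Theta^q_{\pm e_i}\ell$. The constraint with $\lambda=e_i$ and $f=z^{-m}$ says that the Laurent coefficients are related by $F_+^{(m)}=q^{m_i}F_-^{(m)}$.

Fix the other variables at generic points of their unit circles. The Laurent series of $F_-$ in $z_i$ converges near $|z_i|=1$ and near $|z_i|=|q|$. It therefore converges on the annulus between them, and $F_-(q^{e_i}z)=F_+(z)$ near $|z_i|=1$. By (\ref{shift}), the function
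\[
h=\ell/\mu=F_-/\mu_{-e_i}
\]
is meromorphic near this closed annulus and satisfies $h(q^{e_i}z)=h(z)$. So it continues to a meromorphic function of $z_i\in\C^*$ with period $q$. By the same argument it continues to a function with period $p$, and the two continuations agree by the identity theorem.

A non-constant meromorphic function on $\C^*/q^\Z$ takes each value finitely many times, whereas $p$ has infinite order in this group. Hence $h$ does not depend on $z_i$. By continuity $\mu\,\partial_{z_i}\ell=\ell\,\partial_{z_i}\mu$ on the whole unit torus, and therefore near it. This holds for every $i$, so $\ell$ is a constant multiple of $\mu$. \qed

\subsection{Arbitrary fugacities}

To prove Theorem \ref{main}(b), choose $M\ge0$ such that $u'_a=(pq)^Mu_a$ obeys $|u_a'|<1$ for all $a$. The $u'_a$ also satisfy (\ref{G}). Denote the corresponding objects by primes. The ratio
\[
D=\frac{\mu'}{\mu}=\prod_a\prod_{k=0}^{M-1}\theta(q^ku_az^{\rho_a};p)\,\theta(p^kq^Mu_az^{\rho_a};q)
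\]
lies in $\cO$. It vanishes only at points where some active index has $|j_a|<M$ or $|k_a|<M$.

The function $\mu'_{-\lambda}/\mu_{-\lambda}$ also lies in $\cO$. Multiply $f$ by it in (\ref{constraints}) and use (\ref{shift}). We find that $f\mapsto L(Df)$ solves the primed $q$-constraints, and likewise the primed $p$-constraints. It is admissible. By part (a), it only remains to show that this functional is non-zero when $L\ne0$.

Suppose otherwise. Then $D$ belongs to the ideal $I=\{g\in\cO:L(gf)=0\text{ for all }f\in\cO\}$. For large $R$, $L$ is a non-zero continuous functional on the commutative Banach algebra of series with $\sum_m|f_m|e^{R|m|}<\infty$. It vanishes on the ideal which $I$ generates there, so this ideal is proper and is annihilated by a character. The characters are evaluations at points of $(\C^*)^r$. Hence the common zero set $V$ of $I$ is not empty.

If $g\in I$ and (\ref{relation}) holds, then $B(z)g(q^{-\lambda}z)\in I$. Consequently
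\begin{equation}\label{V}
z_0\in V~,\quad B(z_0)\ne0\quad\Longrightarrow\quad q^{-\lambda}z_0\in V~.
\end{equation}
Take $z_0\in V$ and consider the active weights with $k_a\le0$. A non-trivial relation $\sum n_a\rho_a=0$ among them with integers $n_a\ge0$ would give $\prod u_a^{n_a}=(pq)^{\sum n_ak_a}$, by (\ref{G2}). This is excluded by hypothesis. So zero is not in the convex hull of these weights, and some regular $v$ is positive on all of them.

By Lemma \ref{move} and (\ref{V}), $q^{-nv}z_0\in V$ for large $n$. At this point all active indices have $|k_a|\ge M$. Repeating the argument with $p$ makes all $|j_a|\ge M$ without changing the $k_a$. We reach a point of $V$ where $D\ne0$, which contradicts $D\in I$. \qed

\subsection{The round sphere}\label{sub-round}

It remains to prove Theorem \ref{round}. Let $\Theta=\prod_{j\ne i}\theta(q^2z_i/z_j;q)$ be the value of $\Theta^q_{e_i}$ at $p=q$. Carrying out the limit in (\ref{prime}), we get
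\[
\nabla'_if=\Theta\cdot(z_i\partial_{z_i}f)(q^{e_i}z)+\alpha\,f(q^{e_i}z)+\beta f
\]
with fixed $\alpha,\beta\in\cO$. For $\epsilon\ne0$ the integral (\ref{model}) annihilates $(\nabla^p_{e_i}-\nabla^q_{e_i})f/\epsilon$. The integrand converges uniformly on the unit torus as $\epsilon\to0$, so $\oint\mu_0\nabla_i'f=0$.

By Proposition \ref{count}, any symmetric solution of (\ref{NZ}) is $\oint\ell f$ with $\ell=h\mu_0\in\cO$ and $h(q^{e_i}z)=h(z)$. We shift the contour and integrate by parts. The condition $L(\nabla'_if)=0$ for all $f$ becomes
\[
\mathcal D\ell:=-z_i\partial_{z_i}\big[(\Theta\ell)(q^{-e_i}z)\big]+(\alpha\ell)(q^{-e_i}z)+\beta\ell=0~.
\]
In particular $\mathcal D\mu_0=0$. The periodicity of $h$ now gives
\[
\mathcal D(h\mu_0)=-(z_i\partial_{z_i}h)\,(\Theta\mu_0)(q^{-e_i}z)~.
\]
This vanishes for all $i$ if and only if $h$ is constant. \qed

\section{Summary}\label{sec-end}

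We have shown that for generic squashing two families of difference constraints characterize the $S^3\times S^1$ matrix model of any gauge theory with compact connected gauge group. For the elliptic hermitian model, the constraints of \cite{NZ} leave $\nu_N$ solutions, and the first-order term in the squashing selects the matrix integral among them.

The derivation of the constraints is the usual shift of contours, and the new content is the converse. The constraints of \cite{NZ} were extended to $W_\infty$-type algebras and other deformations in \cite{Wang,MW}. The elliptic Virasoro algebra was introduced in \cite{Nieri}, and the use of two copies for $S^3\times S^1$ is due to \cite{LNZ}. Uniqueness for the trigonometric $(q,t)$ models with few flavours was obtained in \cite{LPSZ,CLZ,CM} by a triangular recursion. That method does not apply directly here, because every constraint involves correlators of arbitrarily high positive and negative degree. For traces related to the Schur index, examples of uniqueness order by order in $q$ appear in \cite{Gaiotto}.

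For balanced elliptic integrals of type $BC_n$, Rains and Spiridonov \cite{RS} and Ito and Noumi \cite{IN} studied the difference relations on finite-dimensional spaces of theta functions. In \cite{IN} the quotient by the relations of one family has a dimension which grows with the number of flavours. We use both families on all holomorphic observables. That two difference equations fix a meromorphic integrand is a basic principle of the subject \cite{Spiridonov}, and we used it once the density was known to exist. The existence of the density rests on Lemmas \ref{move}--\ref{decay}. The choice of peaks in Lemma \ref{decay} is Ekeland's variational argument \cite{Ekeland}, and the passage to $L_\infty$ follows the method of limit operators \cite{RRS}.

Some questions remain. Theorem \ref{main} concerns solutions of at most exponential growth, and it does not provide a closed formula for the correlators. In part (b) we proved only uniqueness. At values of $p/q$ violating (\ref{G}) we treated only pure $U(N)$ theory at $p=q$. It would be interesting to find the constraints which restore uniqueness on the round sphere in the presence of matter.

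\end{document}
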